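# Low-Energy Breadth-First Search Without Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Dani, Hayes and Pettie proved that a radio network can compute a breadth-first search (BFS) labeling with subpolynomial energy per vertex. Dani and Hayes improved this to polylogarithmic energy. Both proofs construct a hierarchy of clusterings and simulate computations on cluster graphs. We give a short, self-contained proof of the polylogarithmic bound that does neither. We run ordinary BFS from the source and from $O(\log^2 n)$ random sets, all in lockstep. The layers already found are used to warn each vertex when one of these searches is approaching.

## 1. Introduction

**Model.** The network is an unknown connected undirected graph $G=(V,E)$ with $|V|\ge 2$. The vertices share a clock and know an upper bound $n\ge |V|$. They have private fair coins and need no identifiers. In each time slot a vertex transmits, listens or sleeps. A listener receives a message if exactly one of its neighbors transmits, and otherwise gets no feedback. The *energy* of a vertex is the number of slots in which it transmits or listens.

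One vertex $s$ knows that it is the source. In a *BFS labeling*, every vertex $v$ outputs its distance $d(v,s)$. The depth $D=\max_v d(v,s)$ is not known to the vertices.

**Previous results.** The main theorem of Chang, Dani, Hayes and Pettie [6, Theorem 4.1] computes a BFS labeling, with high probability, in
$$\tilde O(D)\cdot 2^{O(\sqrt{\log D\log\log n})}\ \text{ time and }\ \tilde O(1)\cdot 2^{O(\sqrt{\log D\log\log n})}\ \text{ energy.}$$
Here $\tilde O$ hides factors polylogarithmic in $n$.

Dani and Hayes [8] improved this to $\tilde O(D)$ time and $\tilde O(1)$ energy. To my knowledge, theirs is the best bound and the simplest proof for general radio networks. Chang, Dani and Hayes [4] refined their method for graphs of uniformly bounded independence. Ghaffari and Trygub [9] obtained $\tilde O(D)$ time and $\tilde O(1)$ energy deterministically in the collision-free CONGEST model, using recursively constructed sparse neighborhood covers.

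We prove the following theorem, which implies the main theorem of [6] for all $n$ and $D$.

> **Theorem.** For every constant $a>0$ there is a radio network algorithm with one-bit messages such that, with probability at least $1-n^{-a}$, every vertex $v$ outputs $d(v,s)$ and halts within $O(D\log^6 n)$ slots, having spent $O(\log^9 n)$ energy.

**What is new.** The contribution is the algorithm and its proof. I do not claim a better bound than [8], and I do not reprove its general simulation theorem.

The new idea is that the distances to one fixed family of random sets provide a warning system at every scale at once. A warning that travels distance $R$ uses only the layers of depth at most $R/2$ around these sets. The searches that compute the layers can therefore use the warning system while they are building it. This removes most components of the earlier proofs.

| Task | Dani and Hayes [8], building on [5, 6] | This paper |
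|---|---|---|
| Random structure | An exponential-shift clustering [10] for each scale | One family of random sets |
| Geometry | Distortion bounds for cluster graphs, and a nesting lemma between scales | Ball sizes cannot double more than $\log_2 n$ times |
| Sending a warning | Simulation of a cluster graph, with a protocol that keeps adjacent clusters' messages apart | One inward and one outward sweep per set, with nothing to keep apart |
| Construction | Clusterings built by the simulation that uses them | No separate stage |

The proof below invokes no outside result. It includes collision handling and termination for unknown $D$.

**Borrowed ideas.** Sleeping while the BFS front is far away, with checks at many scales, comes from [6, 8]. Layer-by-layer sweeps appear in [5]. The random sets are those of Bourgain's embedding [3], and Lemma 2 combines them with Awerbuch's ball growing [1]. The beeping model is due to Cornejo and Kuhn [7]. Section 5 is a form of the Decay protocol of Bar-Yehuda, Goldreich and Itai [2].

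**Notation.** For a vertex or vertex set $X$, let $N_r(X)=\{v: d(v,X)\le r\}$, with $d(v,\emptyset)=\infty$. Fix a large integer constant $c$ and put
$$\ell=\lceil\log_2 n\rceil,\qquad m=11c\,\ell^2,\qquad B=8\ell .$$

## 2. Random sets

A *sample* is a sequence $S_1,\dots,S_m$ of independent random subsets of $V$. For each $k\in\{1,\dots,\ell\}$, a fixed block of $11c\ell$ of these sets has *rate* $2^{-k}$, meaning that each vertex joins independently with probability $2^{-k}$. Drawing a sample requires no communication.

**Lemma 1.** *Fix $\emptyset\ne P\subseteq Q\subseteq V$ with $|Q|\le 2|P|$. With probability at least $1-n^{-c}$, there are $i$ and $z\in P$ with $S_i\cap Q=\{z\}$.*

*Proof.* Choose $k\in\{1,\dots,\ell\}$ with $2^{k-1}\le |Q|\le 2^k$. A set of rate $p=2^{-k}$ succeeds with probability
$$|P|\,p\,(1-p)^{|Q|-1}\ \ge\ \tfrac14(1-p)^{1/p-1}\ \ge\ \tfrac1{4e}\ >\ \tfrac1{11}.$$
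So all $11c\ell$ sets of this rate fail with probability at most $e^{-c\ell}\le n^{-c}$. ∎

Call a sample *good* if for every $u\in V$ and $q\in\{1,\dots,n\}$ there are $i$ and $z\in S_i$ such that
$$d(v,S_i)=d(v,z)\le 2\ell q\qquad\text{for all } v\in N_q(u).$$
In words, the vertices of any ball have a common nearest point in some $S_i$, and that point is not far away.

**Lemma 2.** *A sample is good with probability at least $1-n^{2-c}$.*

*Proof.* Fix $u$ and $q$. The balls $N_{2qj}(u)$, for $j=0,\dots,\ell$, have sizes between $1$ and $2^\ell$. Hence for some $j<\ell$ the balls $P=N_{2qj}(u)$ and $Q=N_{2qj+2q}(u)$ satisfy $|Q|\le 2|P|$. Except with probability $n^{-c}$, Lemma 1 gives $i$ and $z\in P$ with $S_i\cap Q=\{z\}$.

Let $v\in N_q(u)$. Then $d(v,z)\le 2qj+q\le 2\ell q$. Every other point of $S_i$ lies outside $Q$, so its distance from $v$ exceeds $2qj+q$. A union bound over $u$ and $q$ finishes the proof. ∎

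## 3. The algorithm

We first use *beeps*. In each round a vertex beeps, listens or sleeps, and a listener learns whether at least one neighbor beeped. Section 5 implements such a round in the radio model.

Draw a sample, add the set $S_0=\{s\}$, and write $d_i(v)=d(v,S_i)$ for $0\le i\le m$. *Layer $k$ of $S_i$* is the set $\{v:d_i(v)=k\}$. The *front* at depth $t$ is
$$F_t=\{v:\ d_i(v)=t\text{ for some } 0\le i\le m\}.$$

### The echo

The only subroutine is $\mathrm{Echo}_i(X,h)$. It requires each vertex to know whether it is in $X$, and which of the layers $0,\dots,h$ of $S_i$ it is in, if any.

> $\mathrm{Echo}_i(X,h)$. Initially exactly the vertices of $X$ are *marked*. List the layers of $S_i$ in the order
> $$h,\ h-1,\ \dots,\ 1,\ 0,\ 1,\ \dots,\ h-1,\ h .$$
> Spend one round on each consecutive pair in this list. The marked vertices of the first layer beep. The vertices of the second layer listen, and become marked if they hear a beep.

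An echo takes $2h$ rounds and costs each vertex at most $4$ units of energy. It has two properties.

**(E1)** *Every vertex that beeps, hears a beep or is marked lies in $N_{2h}(X)$.*

Indeed, all such vertices are marked, and marks spread by at most one edge per round.

**(E2)** *If $u\in X$ and $v$ have a common nearest point $z\in S_i$, within distance $h$ of both, then $v$ ends up marked.*

Indeed, each step of a shortest path from $u$ or $v$ to $z$ descends exactly one layer. So the inward sweep carries the mark from $u$ to $z$, and the outward sweep carries it from $z$ to $v$.

### The main loop

The algorithm runs in phases $t=0,1,2,\dots$. At the start of phase $t$, each vertex $v$ will have recorded exactly those of its distances $d_i(v)$ that are at most $t$. In particular, it knows whether it is in $F_t$. Initially the members of $S_i$ record $d_i=0$.

> **Phase $t$.**
>
> 1. **Stop test.** If $t\in\{1,2,4,8,\dots\}$, run $\mathrm{Echo}_0(\{v:d_0(v)=t\},\,t)$. Every unmarked vertex $v$ with $d_0(v)\le t$ outputs $d_0(v)$ and halts.
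>
> 2. **Alarms.** For each $R\in\{B,B^2,B^3,\dots\}$ such that $R\le t$ and $R/B$ divides $t$, largest first, hold an *alarm of reach $R$*. That is, run $\mathrm{Echo}_i(F_t,R/2)$ for $i=1,\dots,m$. A vertex is *alerted* if at least one of these echoes marks it.
>
> 3. **Advance.** For $i=0,\dots,m$, spend one round in which the vertices with $d_i=t$ beep and those with $d_i>t$ listen. A listener that hears a beep records $d_i=t+1$.

Alarms and advances are called *operations*. An advance is assigned reach $1$. One rule saves the energy.

> **Sleep rule.** A vertex sleeps through an operation of reach $R$ if an alarm of reach $BR$ has been held and the most recent such alarm did not alert it.

A vertex that sleeps through an alarm is not alerted by it. The timetable of rounds depends only on $n$, so a sleeping vertex knows when the next operation begins.

We will use one fact about this timetable. It follows directly from step 2, since larger reaches come first within a phase.

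**(T)** *An operation of reach $R$ in phase $t$ is preceded by an alarm of reach $BR$ if and only if $t\ge BR$. The most recent such alarm is then in phase $t'=R\lfloor t/R\rfloor$, and $0\le t-t'<R$.*

## 4. Analysis

Fix a good sample. The beeping algorithm is then deterministic. Let $T\le 2D$ be the least power of two greater than $D$.

We first study the *wakeful* execution, in which the sleep rule is ignored. Let $A(R,t)$ be the set alerted in this execution by the alarm of reach $R$ in phase $t$.

**Lemma 3.** *In the wakeful execution, all vertices halt in phase $T$ with correct outputs, and every alarm satisfies*
$$N_{2R/B}(F_t)\ \subseteq\ A(R,t)\ \subseteq\ N_R(F_t).\tag{1}$$

*Proof.* The advances perform ordinary BFS from each $S_i$. So at the start of phase $t$, exactly the distances at most $t$ have been recorded. Every echo in phase $t$ has $h\le t$, and so can be carried out.

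Consider a stop test. If $t\le D$, its initial set is nonempty. By (E2) with $z=s$, every vertex with $d_0\le t$ is marked, and nobody halts. If $t=T$, the initial set is empty and every vertex has $d_0\le t$, so all halt with correct outputs.

The right inclusion in (1) is (E1). For the left one, put $q=2R/B$. This is an integer in $\{1,\dots,n\}$, since $B\mid R$ and $R\le T\le 2n$. Let $u\in F_t$ and $v\in N_q(u)$. As the sample is good, $u$ and $v$ have a common nearest point in some $S_i$, within distance $2\ell q=R/2$ of both. By (E2), $v$ is alerted. ∎

**Lemma 4.** *The sleep rule changes no beep, mark, recorded distance or output.*

*Proof.* The rule does not apply to stop tests, so we use induction over the operations. Suppose the real and wakeful executions agree before an operation of reach $R$ in phase $t$. If $t<BR$, nobody sleeps through it. Otherwise, by (T), the sleepers are the vertices outside $A(BR,t')$.

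In the wakeful execution, every vertex that beeps, hears a beep or is marked during this operation lies in $N_R(F_t)$. This is (E1) for an alarm, and is immediate for an advance.

If $d_i(v)=t$, then walking $t-t'<R$ steps from $v$ toward $S_i$ leads to a vertex of $F_{t'}$. Thus $F_t\subseteq N_R(F_{t'})$, and (1) gives
$$N_R(F_t)\ \subseteq\ N_{2R}(F_{t'})\ \subseteq\ A(BR,t').$$
So the sleepers would have sent nothing, heard nothing and stayed unmarked. Their absence has no effect. ∎

**Lemma 5.** *With the sleep rule, the algorithm takes $O(D\log^4 n)$ rounds, and each vertex spends $O(\log^7 n)$ energy.*

*Proof.* At most $1+\log_B T=O(\ell)$ different reaches occur. The stop tests together take $O(T)$ rounds and $O(\ell)$ energy.

*Time.* There are at most $TB/R$ alarms of reach $R$, and each lasts $mR$ rounds. The advances take $(m+1)T$ rounds. The total is $O(TmB\ell)=O(D\log^4 n)$.

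*Energy.* Suppose $v$ takes part in an operation of reach $R$ in a phase $t\ge BR$. By (T), Lemma 4 and (1),
$$v\in A(BR,t')\subseteq N_{BR}(F_{t'}).$$
By the triangle inequality, $|d_i(v)-t'|\le BR$ for some $i$. Therefore $|d_i(v)-t|\le 2BR$.

Hence $v$ takes part in operations of reach $R$ only during $m+2$ intervals of phases, each of length at most $4BR$: the initial interval $t<BR$, and one interval around each finite $d_i(v)$. Operations of reach $R$ are at least $R/B$ phases apart, so each interval contains at most $4B^2+1$ of them. Each operation costs $v$ at most $4m$. Summing over all reaches gives
$$O(\ell)\cdot(m+2)(4B^2+1)\cdot 4m=O(\log^7 n).\qquad ∎$$

## 5. From beeps to radio

*Proof of the Theorem.* Replace each beeping round by $m$ radio slots, using a fresh sample $S'_1,\dots,S'_m$. A vertex that wants to beep transmits one bit in slot $j$ if it belongs to $S'_j$, and sleeps otherwise. A listener listens in all $m$ slots and reports a beep if it receives any message. Sleepers sleep throughout.

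A listener with no beeping neighbor never reports a beep. Now suppose its set $P$ of beeping neighbors is nonempty. By Lemma 1 with $Q=P$, exactly one of them transmits in some slot, except with probability $n^{-c}$.

Condition on a good initial sample. By Lemmas 3–5, the beeping execution is fixed and correct, and has $O(n^2)$ rounds. The radio execution follows it unless one of its $O(n^3)$ pairs (listener, round) is simulated incorrectly. Together with Lemma 2, the failure probability is at most
$$n^{2-c}+O(n^{3-c}).$$
The hidden constant is linear in $c$. So for sufficiently large $c$, this probability is at most $n^{-a}$ for all $n\ge2$.

The simulation multiplies the bounds of Lemma 5 by $m=O(\log^2 n)$. This gives time $O(D\log^6 n)$ and energy $O(\log^9 n)$. ∎
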